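\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\thick}{thick}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}(\Lambda\textrm{-}\mathrm{mod})}
\newcommand{\Kb}{\mathsf{K}^{\mathsf{b}}(\Lambda\textrm{-}\mathrm{proj})}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcT}{\mathcal{T}}

\title[Semiorthogonal decompositions via regular neighbourhoods]
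{Semiorthogonal decompositions for gentle algebras via regular neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kop\v{r}iva and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{KS} which classifies semiorthogonal
decompositions of the bounded derived category of a gentle algebra by sequences
of cuts of its marked surface. We obtain each cut from the frontier of a regular
neighbourhood of finitely many curves. Our main tool is a count of intersections
in the geometric model of Opper, Plamondon and Schroll \cite{OPS}, which shows
that this frontier has no essential closed component.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Gentle algebras, which go back to \cite{AH} and \cite{AS}, are among the few
algebras whose derived categories are known explicitly. The indecomposable
objects were classified in \cite{BM}, the morphisms between them in \cite{ALP},
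and the cones of these morphisms in \cite{CPS}. The geometric model of
\cite{OPS}, a close relative of the Fukaya categories of \cite{HKK}, expresses
all three results in terms of curves on a marked surface. It has since been used
to construct recollements in \cite{CJS} and to study thick subcategories in
\cite{Page}.

Semiorthogonal decompositions were described in this model by Kop\v{r}iva and
\v{S}\v{t}ov\'{\i}\v{c}ek in \cite{KS}, and their description has recently been
related to decompositions of module categories in \cite{HLZ}. The proof in
\cite{KS}, which is the only one known to us, starts with a case analysis of the
basis morphisms of \cite{ALP}. This shows that the approximations of the
projectives form a bipartite admissible dissection. Such dissections are then
compared with one another and with cuts, which settles the case of perfect
complexes. A further argument extends the result to the bounded derived category.

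\smallskip

In this paper, we give a direct proof of their theorem:

\begin{theorem*}[Theorem \ref{TMain}]
For every gentle algebra $\Lambda$ and every $n\ge 2$, the semiorthogonal
decompositions of $\Db$ with $n$ terms are in bijection with the proper sequences
of $n-1$ good cuts of the marked surface of $\Lambda$. The same holds for $\Kb$.
\end{theorem*}

The idea is as follows. Given a decomposition $\langle\mcA,\mcB\rangle$, we
choose any finite sets of curves generating $\mcA$ and $\mcB$. The curves may be
closed, end at punctures or cross themselves. All that matters is that the two
sets do not cross each other. We thicken the first set, together with every
second boundary segment, to a subsurface. Its frontier is a good cut, apart from
closed curves and arcs parallel to boundary segments. These can be erased,
because an essential closed curve cannot avoid a set of generators
(Lemma~\ref{LFilling}). The argument needs no analysis of basis morphisms and no
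bipartite dissections, and it treats $\Db$ and $\Kb$ at once, in any global
dimension.

No result of \cite{KS} is used, but we owe to that paper the definitions and the
idea of decomposing a generator. The easier direction,
Proposition~\ref{PCutToDecomposition}, is a version of
\cite[Proposition~3.3 and Lemma~3.7]{KS}, and it generates objects by
concatenating arcs, as is done there and in \cite{APS}. Thickening curves and
filling in discs is a standard construction in surface topology, and the signs on
boundary segments are borrowed from the theory of dividing sets (see
\cite{Mathews}). Lemma~\ref{LFilling} combines two known ideas: intersection
numbers grow under twisting \cite[Chapter~3]{FM}, and a generator controls the
growth of $\Hom$-spaces \cite{DHKK}.

\section{Preliminaries and notation}

This section collects what we need about semiorthogonal decompositions, curves on
surfaces and the geometric model. As in \cite{KS}, $\Lambda$ is a connected
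finite-dimensional gentle algebra over an algebraically closed field.
Subcategories are full and closed under isomorphisms, and
$\Hom^*(X,Y)=\bigoplus_{d}\Hom(X,Y[d])$.

\subsection{Semiorthogonal decompositions}

We first recall how decompositions with many terms reduce to those with two.

\begin{definition}[Semiorthogonal decomposition]
A \emph{semiorthogonal decomposition} $\langle\mcC_1,\dots,\mcC_n\rangle$ of a
triangulated category $\mcT$ is a sequence of non-zero triangulated subcategories
which generate $\mcT$ as a triangulated category and satisfy
$\Hom(\mcC_j,\mcC_i)=0$ for $i<j$.
\end{definition}

If $\mcT=\langle\mcA,\mcB\rangle$, then by \cite[Lemma~3.1]{Bondal} every object
$X$ lies in a triangle
\begin{equation}\label{ETriangle}
B_X\to X\to A_X\to B_X[1],\qquad A_X\in\mcA,\quad B_X\in\mcB,
\end{equation}
and $X\mapsto A_X$, $X\mapsto B_X$ are exact functors adjoint to the inclusions.
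So the admissibility required in \cite{KS} is automatic. Moreover,
$\mcA=\mcB^\perp$ and $\mcB={}^\perp\mcA$. In particular, both terms are thick,
and each determines the other.

\begin{lemma}\label{LChains}
Semiorthogonal decompositions of $\mcT$ with $n$ terms are in bijection with
chains $\mcA_1\subsetneq\dots\subsetneq\mcA_{n-1}$ of first terms of two-term
decompositions of $\mcT$.
\end{lemma}

\begin{proof}
Put $\mcA_0=0$ and $\mcA_n=\mcT$. Given $\langle\mcC_1,\dots,\mcC_n\rangle$, let
$\mcA_i$ be generated by $\mcC_1,\dots,\mcC_i$. For $0<i<n$, it forms a two-term
decomposition with the subcategory generated by the remaining terms. We recover
$\mcC_i$ as $\mcA_i\cap{}^\perp\mcA_{i-1}$. Conversely, given a chain, define
$\mcC_i$ by this formula. These subcategories are semiorthogonal. For
$X\in\mcA_i$, the triangle \eqref{ETriangle} with respect to $\mcA_{i-1}$ has
$B_X\in\mcC_i$. Hence $\mcA_{i-1}$ and $\mcC_i$ generate $\mcA_i$, and
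$\mcC_i\neq0$.
\end{proof}

\subsection{Marked surfaces and geodesics}

The marked surface $(S,M,P)$ of $\Lambda$ consists of a compact connected
oriented surface $S$ with $\partial S\neq\emptyset$, a finite set $P$ of interior
points called \emph{punctures}, and a finite set $M\subseteq\partial S$ of
\emph{marked points}. Every boundary component carries marked points, which are
alternately $\circ$-points and $\bullet$-points. They divide $\partial S$ into
closed \emph{segments}. We orient $\partial S$ so that $S$ lies on its left. A
segment is \emph{negative} if it runs from $\circ$ to $\bullet$, and
\emph{positive} otherwise. Thus the counter-clockwise order around a
$\circ$-point begins with its negative segment and ends with its positive one.

Paths meet $P$ at most in their endpoints. Homotopies fix endpoints and otherwise
avoid $P$. A path or closed curve is \emph{trivial} if it can be contracted to a
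point or into a puncture.

To have canonical representatives, we fix a complete hyperbolic metric on
$S\setminus P$ with cusps at $P$ and strictly convex boundary. (Take a complete
metric on the interior with an end of infinite area at each boundary component,
and truncate these ends.) The universal cover is then a convex subset of the
hyperbolic plane. We use the following standard facts; see
\cite[Chapter~1]{Buser} and \cite[Chapter~1]{FM}.
\begin{enumerate}[(H1)]
\item Every non-trivial closed curve, and every non-trivial path with endpoints
in $M\cup P$, is homotopic to a unique geodesic. Away from their endpoints, two
such geodesics with different images meet in finitely many transversal
\emph{crossings}, and no homotopic pair has fewer crossings.
\item Finitely many non-trivial, pairwise non-homotopic simple paths between
marked points with disjoint interiors can be made geodesic by an isotopy of $S$
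fixing $M\cup P$.
\item If $S$ is cut along disjoint simple geodesics between marked points, then a
piece containing a curve as in (H1) also contains its geodesic. Indeed, the
pieces lift to convex sets.
\end{enumerate}

\begin{convention}
An \emph{arc} is a non-trivial geodesic, not necessarily simple, each of whose
endpoints is a $\circ$-point or a puncture. We identify an arc with its reverse.
\end{convention}

\subsection{The geometric model}

For arcs or primitive closed geodesics $\gamma$ and $\delta$, let
$i(\gamma,\delta)$ be the number of \emph{oriented intersections} from $\gamma$
to $\delta$. These are:
\begin{itemize}
\item the crossings of $\gamma$ and $\delta$ (self-crossings if $\gamma=\delta$);
\item the pairs of an end of $\gamma$ and an end of $\delta$ at the same puncture;
\item the pairs of an end of $\gamma$ and an end of $\delta$ at the same
$\circ$-point such that the end of $\delta$ follows the end of $\gamma$
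counter-clockwise.
\end{itemize}
The next theorem lists everything we use about gentle algebras. All of it is also
taken as input in \cite{KS}, whose numbering of the results of \cite{OPS} we
follow.

\begin{theorem}[{Geometric model; \cite[Theorems~2.12, 3.3 and~4.1]{OPS}, based
on \cite{BM,ALP,CPS}; for (M2), see \cite[Section~5]{ALP}}]\label{TModel}
Every indecomposable object of $\Db$ is a (possibly infinite) string complex or a
band complex. One can assign a curve to each of them so that the following holds.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item String complexes up to shift correspond bijectively to arcs; we write
$X_\gamma$ for an object of the arc $\gamma$. The curve of a band complex is a
primitive closed geodesic. An indecomposable object is perfect if and only if its
curve has no end at a puncture. The indecomposable projectives correspond to a
set $\Delta$ of arcs which cuts $S$ into discs with at most one puncture each.
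\item Every band complex generates the same thick subcategory as a
one-dimensional band complex with the same curve. We say that string complexes
and one-dimensional band complexes have \emph{rank one}.
\item Let $X$ and $Y$ have rank one, with curves $\gamma$ and $\delta$. If
$i(\gamma,\delta)>0$, then $\Hom^*(X,Y)\neq0$. If $\gamma\neq\delta$ and they do
not end at a common puncture, then $\dim\Hom^*(X,Y)=i(\gamma,\delta)$.
\item If an arc $\gamma$ is homotopic to the concatenation of arcs $\alpha$ and
$\beta$ at a $\circ$-point, then suitable shifts of $X_\alpha$, $X_\beta$ and
$X_\gamma$ are, in some order, the terms of a triangle.
\end{enumerate}
\end{theorem}

\section{A condition on generators}

The purpose of this section is to show that the curves of any set of generators
fill the surface. We need no other information about them.

\begin{lemma}\label{LFilling}
Let $Y_1,\dots,Y_r\in\Db$ be objects of rank one such that
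$\Lambda\in\thick(Y_1,\dots,Y_r)$. Then every simple closed curve $c$ in the
interior of $S\setminus P$ which is disjoint from their curves bounds a disc with
at most one puncture.
\end{lemma}

\begin{proof}
Suppose not. Then $c$ is non-trivial, so its geodesic does not lie in a disc with
at most one puncture. By (M1), this geodesic crosses some $\delta\in\Delta$.

Choose a path $\pi$ from a $\circ$-point to $c$ which crosses the curves of
$Y_1,\dots,Y_r$ finitely often, say $m$ times. For $n\ge1$, let $\gamma_n$ be the
arc homotopic to $\pi c^n\pi^{-1}$. These arcs are pairwise different. By (H1),
$\gamma_n$ crosses the curve of $Y_j$ at most $2m$ times, and the two curves have
at most four pairs of ends. So for large $n$, (M3) gives
\[
\dim\Hom^*(X_{\gamma_n},Y_j)\le 2m+4 .
\]
The objects $Y$ for which $\dim\Hom^*(X_{\gamma_n},Y)$ stays bounded as
$n\to\infty$ form a thick subcategory. It contains all $Y_j$, hence $\Lambda$,
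hence $X_\delta$. By (M3), the numbers $i(\gamma_n,\delta)$ are bounded.

On the other hand, pushing the loop $\gamma_n$ off its base point creates at most
two new crossings with $\delta$. The resulting closed curve is homotopic to
$c^n$, so it crosses $\delta$ at least $n$ times by (H1). Thus
$i(\gamma_n,\delta)\ge n-2$, a contradiction.
\end{proof}

\section{Semiorthogonal decompositions and cuts of the surface}

Throughout this section, $\mcT$ stands for either $\Db$ or $\Kb$. We attach a
two-term decomposition of $\mcT$ to each good cut and show that every two-term
decomposition arises in this way. We then compare the decompositions of two cuts,
which yields both injectivity and the case of more terms.

\subsection{Good cuts}

We state the definitions of \cite{KS} for geodesic representatives, which loses
nothing by (H1) and (H2).

\begin{definition}[{Good cut; after \cite[Definitions~3.9 and~3.12]{KS}}]
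A \emph{dividing arc} is a simple geodesic from a $\circ$-point to a
$\bullet$-point which is not homotopic to a segment. Being oriented, it has a
right and a left bank. A \emph{good cut} is a non-empty set $\Omega$ of pairwise
disjoint dividing arcs, with no shared endpoints, such that no component of the
surface cut along $\Omega$ contains both a right and a left bank.
\end{definition}

We also write $\Omega$ for the union of these dividing arcs. Let $U_\Omega$ be
the union of the closed components with right banks, and $V_\Omega$ the union of
those with left banks. In \cite{KS}, these are the components with right and with
left added marked points. Since $S$ is connected,
\[
U_\Omega\cup V_\Omega=S,\qquad U_\Omega\cap V_\Omega=\Omega .
\]
At both endpoints of a dividing arc, the negative segment is on the right bank;
see Figure~\ref{FDividingArc}. As $\Omega$ meets $\partial S$ only in marked
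points, it follows that
\begin{equation}\label{ESegments}
\begin{gathered}
\text{the negative segment at a marked point of $U_\Omega$ lies in $U_\Omega$,}\\
\text{the positive segment at a marked point of $V_\Omega$ lies in $V_\Omega$.}
\end{gathered}
\end{equation}
For $\omega\in\Omega$, let $\omega^-$ be the arc homotopic to $\omega$ followed
by the negative segment at its $\bullet$-endpoint. Define $\omega^+$ likewise
with the positive segment. These paths are non-trivial because $\omega$ is not
homotopic to a segment. By \eqref{ESegments} and (H3), we have
$\omega^-\subseteq U_\Omega$ and $\omega^+\subseteq V_\Omega$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[black!8] (0,0) rectangle (3,2);
\draw[thick] (-3,0)--(3,0);
\draw[thick] (-3,2)--(3,2);
\draw[dashed,->] (0,0)--(0,1.3) node[right] {$\omega$};
\draw[dashed] (0,1.3)--(0,2);
\draw (0,0)--(2.2,2) node[pos=0.5,right=3pt] {$\omega^-$};
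\draw (0,0)--(-2.2,2) node[pos=0.5,left=3pt] {$\omega^+$};
\node at (2.5,0.6) {$U_\Omega$};
\node at (-2.5,0.6) {$V_\Omega$};
\node[above] at (1.1,2) {$-$};
\node[above] at (-1.1,2) {$+$};
\node[below] at (1.1,0) {$-$};
\node[below] at (-1.1,0) {$+$};
\draw[fill=white] (0,0) circle (0.08);
\draw[fill=white] (2.2,2) circle (0.08);
\draw[fill=white] (-2.2,2) circle (0.08);
\fill (0,2) circle (0.08);
\fill (2.2,0) circle (0.08);
\fill (-2.2,0) circle (0.08);
\end{tikzpicture}
\caption{A dividing arc, the signs of the segments, and the arcs $\omega^\pm$}
\label{FDividingArc}
\end{figure}

\begin{definition}[{Proper sequence; after \cite[Definition~3.18]{KS}}]
\label{DProper}
A sequence $(\Omega_1,\dots,\Omega_m)$ of pairwise different good cuts is
\emph{proper} if, for $1\le i<m$,
\[
\Omega_{i+1}\subseteq V_{\Omega_i}
\qquad\text{and}\qquad
\Omega_i\subseteq U_{\Omega_{i+1}} .
\]
In other words, a dividing arc of $\Omega_{i+1}$ whose interior meets a component
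of $U_{\Omega_i}$ is one of those bounding that component, and similarly for
$\Omega_i$ and $V_{\Omega_{i+1}}$.
\end{definition}

\begin{remark}
We have made the wording of \cite{KS} precise in three places. In each of them,
the theorem requires it.
\begin{enumerate}
\item Terms are non-zero and cuts are non-empty. Otherwise $\langle0,\mcT\rangle$
and $\langle\mcT,0\rangle$ would share the empty cut.
\item In \cite{KS}, the endpoints of a dividing arc are required to be
non-adjacent. We read this in the universal cover, where it says that the arc is
not homotopic to a segment. For instance, the quiver with a loop $\varepsilon$ at
$1$, an arrow $1\to2$ and the relation $\varepsilon^2$ gives a punctured disc on
which each $\circ$-point is adjacent to each $\bullet$-point, although the simple
projective module generates a term of a decomposition. Our condition is also
equivalent to the requirement of \cite{KS} that no component of the cut surface
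be an unpunctured disc with only two marked points.
\item Definition~\ref{DProper} restricts all dividing arcs passing through a
component, and not only those contained in it. Otherwise two crossing diagonals
of the hexagon of type $A_2$ would form a proper sequence, while there is no
decomposition with three terms.
\end{enumerate}
\end{remark}

\subsection{From cuts to decompositions}

For a good cut $\Omega$, let $\mcA_\Omega$ and $\mcB_\Omega$ be the thick
subcategories generated by the indecomposable objects of $\mcT$ whose curves lie
in $U_\Omega$ and in $V_\Omega$, respectively.

\begin{proposition}\label{PCutToDecomposition}
We have $\mcT=\langle\mcA_\Omega,\mcB_\Omega\rangle$. The curve of every
indecomposable object of $\mcA_\Omega$ lies in $U_\Omega$, and that of every
indecomposable object of $\mcB_\Omega$ lies in $V_\Omega$.
\end{proposition}

\begin{proof}
By (M2), we may work with objects of rank one. The curve of an object cannot meet
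the interior of a dividing arc without crossing it. So curves
$\gamma\subseteq V_\Omega$ and $\delta\subseteq U_\Omega$ of objects meet only in
$\circ$-endpoints of $\Omega$, and there $\delta$ precedes $\gamma$. Hence
$i(\gamma,\delta)=0$, and $\Hom(\mcB_\Omega,\mcA_\Omega)=0$ by (M3). Both
subcategories are non-zero, since they contain $X_{\omega^-}$ and $X_{\omega^+}$
for $\omega\in\Omega$.

Let $\gamma$ be an arc with $X_\gamma\in\mcT$. Drag each crossing of $\gamma$
with some $\omega\in\Omega$ along $\omega$ to its $\circ$-endpoint. This makes
$\gamma$ a concatenation, at $\circ$-points, of paths lying in $U_\Omega$ or in
$V_\Omega$. By (H3) and (M4), $X_\gamma$ lies in the triangulated subcategory
generated by $\mcA_\Omega$ and $\mcB_\Omega$. In particular, this subcategory
contains the projectives, and so all band complexes by (M1). It therefore equals
$\mcT$.

Finally, let $X\in\mcA_\Omega$ have curve $\gamma$, and let $\omega\in\Omega$.
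Since $X_{\omega^+}\in\mcB_\Omega$, we have $\gamma\neq\omega^+$ and
$i(\omega^+,\gamma)=0$. So $\gamma$ does not cross $\omega^+$, and at the
terminal point of $\omega^+$ no end of $\gamma$ lies between $\omega^+$ and the
positive segment. The concatenation of $\omega^+$ with that segment can thus be
pushed into the interior of $S$ without crossing $\gamma$. It is homotopic to
$\omega$, so $\gamma$ does not cross $\omega$ by (H1). It follows that $\gamma$
lies in $U_\Omega$ or in $V_\Omega$. The latter is impossible, as
$\mcA_\Omega\cap\mcB_\Omega=0$. The argument for $\mcB_\Omega$ is symmetric,
using $i(\gamma,\omega^-)=0$.
\end{proof}

\subsection{From decompositions to cuts}

We now come to the main step of the proof.

\begin{proposition}\label{PDecompositionToCut}
Every semiorthogonal decomposition $\mcT=\langle\mcA,\mcB\rangle$ equals
$\langle\mcA_\Omega,\mcB_\Omega\rangle$ for some good cut $\Omega$.
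\end{proposition}

\begin{proof}
We have $\mcT=\thick(E)$, where $E=\Lambda/\rad\Lambda$ for $\Db$ and $E=\Lambda$
for $\Kb$. Since the projection functors are exact, $\mcA=\thick(A_E)$ and
$\mcB=\thick(B_E)$. By (M2), each of $\mcA$ and $\mcB$ is thus generated as a
thick subcategory by finitely many objects of rank one. Let $\Phi$ and $\Psi$ be
the respective sets of curves. By (M3),
\begin{equation}\label{ENoIntersections}
i(\psi,\varphi)=0\qquad\text{for all }\varphi\in\Phi,\ \psi\in\Psi .
\end{equation}
No arc belongs to both sets, as $\mcA\cap\mcB=0$. Nor does a closed geodesic: by
\eqref{ENoIntersections} it would cross no curve of $\Phi\cup\Psi$, itself
included, and a parallel copy of it would contradict Lemma~\ref{LFilling}.

\smallskip
\emph{Thickening.}
Let $K$ be the union of the curves in $\Phi$ and all negative segments. Let $K'$
be the union of the curves in $\Psi$ and all positive segments. These are finite
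graphs in $S$. By \eqref{ENoIntersections}, we have $K\cap K'=M$, and at each
marked point all edges of $K$ lie to one side of all edges of $K'$.

Thicken $K$ to a compact subsurface $N$. At each marked point, use a small sector
which contains the germs of the edges of $K$ and of no edge of $K'$. Elsewhere,
use small discs around the vertices, including any punctures on $K$, and thin
strips along the edges. Then $N\cap K'=M$, and $N\cap\partial S$ is the union of
the negative segments.

The frontier $F$ of $N$ in $S$ avoids $P$ and meets $K\cup K'$ only in $M$. It
consists of disjoint simple closed curves and simple paths, with exactly one path
ending at each marked point. On $\partial N$, these paths alternate with negative
segments. With $N$ on the left, the segments run from $\circ$ to $\bullet$, so
the paths run from $\bullet$ to $\circ$. Reversing them, we see that every path
of $F$ runs from a $\circ$-point to a $\bullet$-point and has $N$ on its right
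bank.

\smallskip
\emph{Erasing.}
By Lemma~\ref{LFilling}, each closed component of $F$ bounds a disc with at most
one puncture. Each path of $F$ which is homotopic to a segment bounds, together
with that segment, an unpunctured disc. Any two of these discs are nested or
disjoint. A curve of $\Phi\cup\Psi$ is non-trivial, so it lies in none of them.
As it does not cross $F$, it avoids their interiors.

Now reassign each maximal disc to the side, $N$ or its complement, which borders
it from outside. We obtain closed subsets $U$ and $V$ covering $S$ and containing
the curves of $\Phi$ and of $\Psi$, respectively. Their common frontier $\Omega$
consists of the paths of $F$ which are not homotopic to segments. It is
non-empty, because $S$ is connected and $\Phi,\Psi\neq\emptyset$. All right banks
lie in $U$ and all left banks lie in $V$. After straightening by (H2), $\Omega$
is therefore a good cut. By (H3), the curves of $\Phi$ lie in $U_\Omega$ and
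those of $\Psi$ lie in $V_\Omega$.

Thus $\mcA\subseteq\mcA_\Omega$ and $\mcB\subseteq\mcB_\Omega$. Taking
orthogonals gives the opposite inclusions.
\end{proof}

\subsection{Decompositions with any number of terms}

It remains to express inclusions between the subcategories $\mcA_\Omega$ in terms
of the cuts.

\begin{proposition}\label{POrder}
Let $\Omega$ and $\Omega'$ be good cuts, and write $U,V,U',V'$ for
$U_\Omega,V_\Omega,U_{\Omega'},V_{\Omega'}$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mcA_\Omega\subseteq\mcA_{\Omega'}$;
\item $\Omega\subseteq U'$ and $\Omega'\subseteq V$;
\item $U\subseteq U'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). For $\omega\in\Omega$, we have
$X_{\omega^-}\in\mcA_{\Omega'}$, so $\omega^-\subseteq U'$ by
Proposition~\ref{PCutToDecomposition}. By \eqref{ESegments}, the negative segment
at the terminal point of $\omega^-$ also lies in $U'$. Their concatenation is
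homotopic to $\omega$, so $\omega\subseteq U'$ by (H3). Symmetrically,
$\mcB_{\Omega'}\subseteq\mcB_\Omega$ gives $\Omega'\subseteq V$.

(ii)$\Rightarrow$(iii). Consider the open set $W=S\setminus(V\cup U')$, and
suppose that an interior point $x$ of $S$ lies on its frontier. Then
$x\in U\cap V'$, and $x$ lies in $V$ or in $U'$. Since
$U\cap V=\Omega\subseteq U'$ and $U'\cap V'=\Omega'\subseteq V$, it lies in both.
So $x\in\Omega\cap\Omega'$. As $\Omega'\subseteq V$ does not cross $\Omega$, the
point $x$ lies on a dividing arc common to the two cuts. Its left bank is in $V$
and its right bank is in $U'$. Hence $V\cup U'$ is a neighbourhood of $x$, which
is a contradiction.

The interior of $S$ is connected and is not contained in $W$, so $W$ is empty.
Thus $U'$ contains $S\setminus V$, and hence its closure $U$.

(iii)$\Rightarrow$(i). This holds by definition.
\end{proof}

\begin{theorem}\label{TMain}
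Let $\Lambda$ be a gentle algebra, let $\mcT$ be $\Db$ or $\Kb$, and let
$n\geq2$. The proper sequences $(\Omega_1,\dots,\Omega_{n-1})$ of good cuts of
the marked surface of $\Lambda$ are in bijection with the semiorthogonal
decompositions of $\mcT$ with $n$ terms. The bijection sends such a sequence to
\[
\langle\,\mcA_{\Omega_1},\ \mcA_{\Omega_2}\cap\mcB_{\Omega_1},\ \dots,\
\mcA_{\Omega_{n-1}}\cap\mcB_{\Omega_{n-2}},\ \mcB_{\Omega_{n-1}}\,\rangle .
\]
\end{theorem}

\begin{proof}
By Propositions~\ref{PCutToDecomposition} and~\ref{PDecompositionToCut}, the
assignment $\Omega\mapsto\mcA_\Omega$ maps the good cuts onto the first terms of
two-term decompositions. It is injective by Proposition~\ref{POrder}, since
$\Omega$ is the frontier of $U_\Omega$. By the same proposition, a sequence of
good cuts is proper if and only if
$\mcA_{\Omega_1}\subsetneq\dots\subsetneq\mcA_{\Omega_{n-1}}$. The theorem now
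follows from Lemma~\ref{LChains}.
\end{proof}

\begin{remark}
Proposition~\ref{PCutToDecomposition} describes the indecomposable objects of
each term by the same condition on curves in both categories. Hence intersecting
with $\Kb$ is a bijection from the semiorthogonal decompositions of $\Db$ to
those of $\Kb$. This recovers \cite[Theorem~3.16]{KS}.
\end{remark}

\end{document}
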